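# Almost sure convergence of self-interacting diffusions with symmetric interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a self-interacting diffusion with symmetric interaction, the limit set of the occupation measure is known to be a connected set of equilibria. We prove that it is almost surely a single equilibrium, with no convexity, non-degeneracy or analyticity assumption on the potentials. The limit is almost surely linearly stable, and every local minimiser of the free energy lies in the support of its law. The rate is at worst a negative power of $\log t$, and examples show that no better general rate exists. The results hold on $\mathbb R^d$ under a confinement condition, and on every compact manifold.

## 1. Introduction

### The model

For a measure $\mu$ on $\mathbb R^d$ put
$$W\mu(x)=\int W(x,y)\,\mu(dy),\qquad U_\mu=V+W\mu,\qquad L_\mu=\Delta-\nabla U_\mu\cdot\nabla .$$
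We study
$$dX_t=\sqrt2\,dB_t-\nabla U_{\mu_t}(X_t)\,dt,\qquad \mu_t=\frac1{r+t}\Big(r\mu_0+\int_0^t\delta_{X_s}\,ds\Big).\tag{1}$$
The initial data are $X_0=x$, $r>0$ and $\mu_0\in\mathcal P$. Here $\mathcal P$ is the set of probability measures with $\mu(V)<\infty$, and $\mathcal P_\beta=\{\mu\in\mathcal P:\mu(V)\le\beta\}$.

Write $w_a(x)=\exp(a\sqrt{1+|x|^2})$. Our standing assumptions are:

**(A1)** $V\ge1$ and $W\ge0$ are $C^2$, and $W(x,y)=W(y,x)$. For some $\kappa,b>0$,
$$|x|\le\kappa V(x),\qquad V+|\nabla V|\le\kappa w_b,\qquad W+|\nabla_xW|+|\nabla^2_{xx}W|\le\kappa V(x)V(y).$$

**(A2)** For every $\beta$, $\ \inf_{\mu\in\mathcal P_\beta}x\cdot\nabla U_\mu(x)/|x|\to\infty$ as $|x|\to\infty$.

The coefficients of (1) are locally Lipschitz functions of the path, so there is a unique strong solution up to explosion. Set $\mu_t(V)=\infty$ after explosion, and define the *escape event*
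$$\mathcal E=\{\mu_t(V)\to\infty\}.$$

Let $\mathcal M$ be the Banach space of signed measures with finite norm $\|\nu\|=\int V\,d|\nu|$. We identify absolutely continuous measures with their densities. Define
$$\Pi(\mu)=\frac{e^{-U_\mu}}{Z(\mu)},\qquad Z(\mu)=\int e^{-U_\mu}dx,\qquad F(\rho)=\int\rho\log\rho+\rho(V)+\tfrac12\rho(W\rho).$$
The set of equilibria $\mathrm{Fix}=\{\pi\in\mathcal P:\Pi(\pi)=\pi\}$ is separable for the norm topology, since it lies in $L^1(V\,dx)$.

An equilibrium $\pi$ is a *local minimiser* if $F(\rho)\ge F(\pi)$ for all probability densities $\rho$ with $\|\rho-\pi\|$ small. It is *stable* if the second variation of $F$ is non-negative, that is,
$$\int h^2d\pi+\iint W(x,y)h(x)h(y)\,\pi(dx)\pi(dy)\ge0\quad\text{for all }h\in L^2(\pi)\text{ with }\pi(h)=0.$$

### Previous results

Benaïm, Ledoux and Raimond [4] introduced these processes on compact manifolds and related $\mu_t$ to the equation $\dot\mu=\Pi(\mu)-\mu$. For symmetric $C^3$ interactions on a compact manifold, Benaïm and Raimond [5] proved the following.

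- The limit set of $(\mu_t)$ is almost surely a connected subset of $\mathrm{Fix}$. Hence $\mu_t$ converges if the equilibria are isolated, which holds generically.
- Each non-degenerate local minimiser is the limit with positive probability.
- Each non-degenerate saddle is the limit with probability zero, provided the positive and negative parts of $W$ are Mercer kernels.

Kurtzmann [13] extended the limit set theorem to $\mathbb R^d$, for uniformly convex superquadratic $V$. She deduced convergence when $\mathrm{Fix}$ is finite. Later convergence theorems on $\mathbb R^d$ assume convexity [1, 12] or weak interaction [8].

Convergence in the presence of non-isolated equilibria is known in special examples [4, 13]. It is also known for finite-dimensional schemes with an analytic Lyapunov function [3, 18], and for the deterministic McKean–Vlasov equation on the torus with analytic potentials [7]. Avoidance of unstable equilibria in finite dimension is treated in [15, 16].

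### New results

**Theorem 1.** Assume (A1) and (A2), and fix any initial data.

**(a) Convergence.** Almost surely on $\mathcal E^c$, there is $\mu_\infty\in\mathrm{Fix}$ such that $\mu_t(f)\to\mu_\infty(f)$ for all continuous $f=O(V)$. There is also $\alpha=\alpha(\mu_\infty)>0$ such that, for each $C^1$ function $f=O(V)$, almost surely on $\mathcal E^c$,
$$|\mu_t(f)-\mu_\infty(f)|=O\big((\log t)^{-\alpha}\big).$$

**(b) Stability.** The support of the law of $\mu_\infty$ contains only stable equilibria. In particular, $\mu_\infty$ is almost surely stable.

**(c) Attainability.** This support contains every local minimiser.

**(d) No escape.** Suppose there are a $C^2$ function $\psi\ge0$ and constants $\lambda_0\in[0,1)$ and $C$ such that
$$L_{\delta_y}\psi(x)\le-V(x)+\lambda_0V(y)+C\qquad\text{for all }x,y.\tag{2}$$
Then $\mathbb P(\mathcal E)=0$, so $\mu_t$ converges almost surely.

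On a compact connected Riemannian manifold without boundary, (a)–(c) hold for every $C^2$ function $V$ and every symmetric $C^2$ kernel $W$, with $\mathcal E=\emptyset$.

**Theorem 2 (sharpness).** For every integer $k\ge3$ there are smooth potentials on $\mathbb R$ satisfying (A1), (A2) and (2), an equilibrium $\pi$ of mean zero, and $c_k>0$, such that with positive probability
$$\mu_\infty=\pi\qquad\text{and}\qquad\int x\,\mu_t(dx)\sim c_k(\log t)^{-1/(k-2)}.$$
For odd $k$, $\pi$ is not a local minimiser.

Thus no exponent $\alpha$ works for all potentials, and "stable" cannot be replaced by "local minimiser" in (b).

To my knowledge, (a)–(c) are new even on compact manifolds. For example, take a translation-invariant interaction on a torus, with $V$ constant. Every non-uniform equilibrium lies in a continuum of translates, so the convergence criterion of [5] fails as soon as one exists. Part (b) excludes all unstable equilibria at once, even if they are degenerate or uncountably many, and it needs no Mercer hypothesis. Symmetry cannot be dropped, by the rotating examples in [4, 13].

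### Scope of the hypotheses

Given (A1), conditions (A2) and (2) both hold in each of the following cases.

1. $\inf_y x\cdot(\nabla V(x)+\nabla_xW(x,y))/|x|\to\infty$ as $|x|\to\infty$. Take $\psi=\kappa w_b$.
2. $V\ge c|x|^p$, $\ x\cdot\nabla V\ge cV-C$, and $|\nabla_xW|\le C(1+|x|+|y|)^s$ with $0\le s<p-1$. Take $\psi=|x|^2/c$ and use $|x||\nabla_xW|\le\varepsilon(V(x)+V(y))+C_\varepsilon$.

These cases include quadratic and subquadratic confinement. They also include quartic multi-well potentials with a quadratic attraction of any strength.

Kurtzmann's equation becomes (1) after doubling time and the potentials. For symmetric $W$, her hypothesis (H) implies (A1) and (A2). Indeed, (H) gives $V\ge c|x|^{2\delta}$ with $\delta>1$, the bound $|\nabla V|\le CV$, the domination of $W$, and $\nabla^2U_\mu\ge-C\,\mathrm{Id}$. Taylor's formula then gives, for $\mu\in\mathcal P_\beta$,
$$x\cdot\nabla U_\mu(x)\ge U_\mu(x)-U_\mu(0)-C|x|^2\ge V(x)-C_\beta-C|x|^2 .$$
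So Theorem 1 replaces her connected limit set by one stable point.

Her tightness proposition asserts that $\mathcal E$ is null under (H). Our proofs do not use it. When the limit $x\cdot\nabla_xW/(x\cdot\nabla V)\to\text{const}>-1$ in (H) is read as uniform in $y$, case 1 proves it independently.

### Method and conventions

Averaging through a Poisson equation comes from [4], and the use of the free energy from [5]. We apply the Łojasiewicz–Simon method [6, 14, 17] to a smoothed occupation measure, correcting the energy for decaying errors in the spirit of [11]. This works for $C^2$ potentials because $\Pi$ is always analytic as a function of the measure. Deducing boundedness from recurrence is a known strategy in stochastic approximation; see [2]. For (b), we compare two sample paths by a Lyapunov–Perron estimate, which avoids invariant manifolds.

Call the data *$\beta$-admissible* if $V(x)\le\beta$, $\mu_0\in\mathcal P_\beta$ and $r\ge1/\beta$. Any data are $\beta$-admissible for large $\beta$. Constants $c,C>0$ may depend on $V$, $W$, $\beta$ and any fixed exponent or equilibrium. They do not depend on the admissible data.

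Put $\sigma_\beta=\inf\{t:\mu_t(V)>\beta\}$. We often *restart* at a stopping time $T$: conditionally on $\mathcal F_T$, the shifted process solves (1) with data $(X_T,\mu_T,r+T)$.

Sections 2–8 treat $\mathbb R^d$. Section 9 treats compact manifolds.

## 2. The frozen diffusion

Define the seminorm
$$[\nu]=\Big(\int(W\nu)^2e^{-V}dx\Big)^{1/2}.$$
By (A1), $|W\nu|+|\nabla W\nu|+|\nabla^2W\nu|\le\kappa\|\nu\|V$, and $\int V^je^{-V/2}dx<\infty$ for every $j$. Hence $[\nu]\le C\|\nu\|$.

**Lemma 3.** The maps $\Pi$ and $\log Z$ are real-analytic on a neighbourhood of $\mathcal P$ in $\mathcal M$. For $\mu,\mu'\in\mathcal P_\beta$ and $\nu\in\mathcal M$,
$$ce^{-CV}\le\Pi(\mu)\le Ce^{-V},\tag{3}$$
$$\|D\Pi(\mu)\nu\|\le C[\nu],\qquad \|\Pi(\mu)-\Pi(\mu')\|+\Big|\log\frac{Z(\mu)}{Z(\mu')}\Big|\le C[\mu-\mu'],\tag{4}$$
$$\|(D\Pi(\mu)-D\Pi(\mu'))\nu\|\le C[\mu-\mu']^{1/2}[\nu].\tag{5}$$
The operator $D\Pi(\mu)$ is compact, and $\Pi(\mathcal P_\beta)$ is relatively compact in $\mathcal M$.

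*Proof.* The power series $e^{-U_{\mu+\nu}}=\sum_n(-W\nu)^ne^{-U_\mu}/n!$ converges normally in $\mathcal M$ for $\|\nu\|\le1/(2\kappa)$, because $\int Ve^{-V/2}<\infty$. This gives analyticity. The bounds $V\le U_\mu\le CV$ give (3).

Put $h=W\nu-\Pi(\mu)(W\nu)$, and define $h'$ from $\nu'$ in the same way. Then
$$D\log Z(\mu)\nu=-\Pi(\mu)(W\nu),\qquad D\Pi(\mu)\nu=-h\,\Pi(\mu),$$
$$D^2\Pi(\mu)(\nu,\nu')=\big(hh'-\Pi(\mu)(hh')\big)\Pi(\mu).$$
Cauchy–Schwarz, (3) and the convexity of $\mathcal P_\beta$ give (4). They also bound the second derivative by $C[\nu](\int V^2h'^2e^{-V})^{1/2}$ on $\mathcal P_\beta$. For $\nu'=\mu-\mu'$ we have $|h'|\le CV$, so
$$\int V^2h'^2e^{-V}\le C\int V^3|h'|e^{-V}\le C[\nu'].$$
This gives (5).

If $(\nu_n)$ is bounded in $\mathcal M$, a subsequence of $(W\nu_n)$ converges locally uniformly, by Arzelà–Ascoli. By dominated convergence the subsequence is Cauchy for $[\cdot]$. Both compactness claims now follow from (4). ∎

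Write $|f|_a=\sup|f|/w_a$. A direct computation using (A2) gives, for every $a>0$,
$$L_\mu w_a\le-w_a+C\qquad(\mu\in\mathcal P_\beta).\tag{6}$$
In particular, (1) cannot explode before or at time $\sigma_\beta$.

**Lemma 4.** Let $a>0$, $\mu,\mu'\in\mathcal P_\beta$, and $f\in C^1$ with $|f|_a<\infty$. There is a unique $C^2$ function $Q_\mu f$ of at most exponential growth with $Q_\mu f(0)=0$ and $L_\mu Q_\mu f=\Pi(\mu)(f)-f$. It satisfies
$$|Q_\mu f|_a+|\nabla Q_\mu f|_{a+b}\le C|f|_a,\tag{7}$$
$$|Q_{\mu'}f-Q_\mu f|_{a+3b}+|\nabla Q_{\mu'}f-\nabla Q_\mu f|_{a+4b}\le C\,|\nabla W(\mu'-\mu)|_{2b}\,|f|_a.\tag{8}$$

*Proof.* Let $X^\mu$ be the diffusion with generator $L_\mu$, and $P_t$ its semigroup. Its invariant law is $\Pi(\mu)$. By (6), $P_1w_a\le e^{-1}w_a+C$.

The Girsanov density of $X^\mu$ on $[0,1]$, relative to $\omega=x+\sqrt2B$, is
$$\exp\Big(\tfrac12U_\mu(\omega_0)-\tfrac12U_\mu(\omega_1)+\int_0^1\big(\tfrac12\Delta U_\mu-\tfrac14|\nabla U_\mu|^2\big)(\omega_s)\,ds\Big).$$
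On paths staying in a fixed ball, it is bounded below uniformly in $\mu\in\mathcal P_\beta$. So for each $R$ and all $|x|\le R$, the measure $P_1(x,\cdot)$ dominates $c_R$ times Lebesgue measure on the unit ball.

Harris' theorem [10] says that such drift and minorisation bounds imply geometric ergodicity in the weighted supremum norm, with constants depending only on those bounds. Thus
$$|P_tf-\Pi(\mu)(f)|_a\le Ce^{-ct}|f|_a .$$

Put $\bar f=f-\Pi(\mu)(f)$ and $u=\int_0^\infty P_t\bar f\,dt$. Then $u$ is continuous, $|u|_a\le C|f|_a$, and $u(X^\mu_t)+\int_0^t\bar f(X_s^\mu)ds$ is a martingale. By optional stopping, $u$ agrees on every ball with the classical solution of $L_\mu v=-\bar f$ having the same boundary values. Hence $u\in C^2$. Set $Q_\mu f=u-u(0)$.

Rescale the ball of centre $x$ and radius $1/w_b(x)$ to the unit ball. The rescaled drift is bounded by $C$. The interior $W^{2,p}$ estimate [9, Theorem 9.11] with $p>d$ then gives $|\nabla u(x)|\le Cw_{a+b}(x)|f|_a$. This proves (7).

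Suppose $v\in C^2$ has at most exponential growth and $L_\mu v$ equals a constant $c_0$. By Itô's formula and (6), $P_tv=v+c_0t$. Ergodicity forces $v$ to be constant. This proves uniqueness.

Finally, let $g=\nabla W(\mu'-\mu)\cdot\nabla Q_\mu f$. Then $L_{\mu'}(Q_{\mu'}f-Q_\mu f)=g+\text{const}$. By the previous paragraph, $Q_{\mu'}f-Q_\mu f=-Q_{\mu'}g$. Applying (7) to $f$ and then to $g$ gives (8). ∎

## 3. Averaging

For $f\in C^1$ with $|f|\le V$, put $u_n=Q_{\mu_n}f$ and
$$S_t(f)=\int_0^t\big(f(X_s)-\Pi(\mu_s)(f)\big)ds,\qquad M_t(f)=\sqrt2\int_0^t\nabla u_{\lfloor s\rfloor}(X_s)\cdot dB_s .$$

**Lemma 5.** For $\beta$-admissible data, $a>0$, $t\ge0$ and $T\ge1$,
$$\mathbb E[w_a(X_t);\,t\le\sigma_\beta]\le C,\tag{9}$$
$$\Big\|\sup_{t\le T\wedge\sigma_\beta}|S_t(f)-M_t(f)|\Big\|_{L^2}\le CT^{1/4},\qquad\Big\|\sup_{t\le T\wedge\sigma_\beta}|S_t(f)|\Big\|_{L^2}\le CT^{1/2}.\tag{10}$$
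The constants do not depend on $f$.

*Proof.* Itô's formula for $e^tw_a(X_t)$, with (6), gives (9). Let
$$H_n=1_{\{n\le\sigma_\beta\}}\sup_{n\le t\le(n+1)\wedge\sigma_\beta}w_{4b}(X_t).$$
On $[n,n+1]$, the process $1_{\{n\le\sigma_\beta\}}\big(w_a(X_{t\wedge\sigma_\beta})+C(n+1-t)\big)$ is a non-negative supermartingale. Since $a$ is arbitrary, the maximal inequality and (9) show that every moment of $H_n$ is bounded uniformly in $n$. Also,
$$\|\mu_s-\mu_n\|\le CH_n/(1+n)\qquad\text{for }n\le s\le(n+1)\wedge\sigma_\beta.$$

Apply Itô's formula to $u_j(X_s)$ on each interval $[j,j+1]$ and sum. With $n=\lfloor t\rfloor$, this gives
$$\begin{aligned}S_t-M_t={}&u_0(X_0)-u_n(X_t)+\sum_{j<n}(u_{j+1}-u_j)(X_{j+1})\\&+\int_0^t\Big(\big(\Pi(\mu_{\lfloor s\rfloor})-\Pi(\mu_s)\big)(f)-\nabla W(\mu_s-\mu_{\lfloor s\rfloor})\cdot\nabla u_{\lfloor s\rfloor}(X_s)\Big)ds.\end{aligned}$$
By (4), (7) and (8), for $t\le T\wedge\sigma_\beta$,
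$$|S_t-M_t|\le C\max_{j\le T}H_j+C\sum_{j\le T}\frac{H_j^2}{1+j}.$$
Since $\max_jH_j\le(\sum_jH_j^4)^{1/4}$, the first bound in (10) follows. Doob's inequality for $M$, with (7) and (9), then gives the second. ∎

Now use logarithmic time. Put $t(\tau)=r(e^\tau-1)$, and define $\tau_\beta$ by $t(\tau_\beta)=\sigma_\beta$. A prime denotes $d/d\tau$. Set
$$m_\tau=\mu_{t(\tau)},\qquad q_\tau=\Pi(m_\tau).$$
The *smoothed occupation measure* $\rho_\tau$ is the probability density defined by
$$\rho_\tau'=q_\tau-\rho_\tau,\qquad\rho_0=\Pi(\mu_0).$$
Put $\xi_\tau=m_\tau-\rho_\tau$. Changing variables in (1) gives
$$\xi_\tau=e^{-\tau}\xi_0+\zeta_\tau,\qquad\text{where }\ \zeta_\tau(f)=\frac{S_{t(\tau)}(f)}{re^\tau}.\tag{11}$$
We measure the noise by
$$Y_\beta(f)=\sup_{\tau\le\tau_\beta}e^{\tau/3}|\zeta_\tau(f)|,\qquad Y_\beta=Y_\beta(V)+\sup_{\tau\le\tau_\beta}e^{\tau/3}[\zeta_\tau].$$
For $\beta$-admissible data and $C^1$ functions $|f|\le V$,
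$$\mathbb E\,Y_\beta(f)^2\le C/r,\qquad\mathbb E\,Y_\beta^2\le C/r.\tag{12}$$
Indeed, by (10), the supremum over $\tau\in[j,j+1]$ in $Y_\beta(f)$ has $L^2$ norm at most $Cr^{-1/2}e^{-j/6}$. Summing over $j$ gives the first bound. The second follows from the first and
$$\sup_{\tau\le\tau_\beta}e^{2\tau/3}[\zeta_\tau]^2\le\int Y_\beta\big(W(x,\cdot)\big)^2e^{-V(x)}dx .$$

## 4. Free energy and boundedness

Define
$$J_\tau=\int(\rho_\tau-q_\tau)\log\frac{\rho_\tau}{q_\tau}=H(\rho_\tau|q_\tau)+H(q_\tau|\rho_\tau),$$
where $H(\cdot|\cdot)$ is relative entropy. For $\tau\le\tau_\beta$, both $\rho_\tau$ and $q_\tau$ satisfy the bounds (3). Hence $J_\tau\le C$, and we may differentiate $F(\rho_\tau)$ under the integral. By the symmetry of $W$,
$$F(\rho)'=\int(\log\rho+V+W\rho)(q-\rho)=-J-\int W\xi\,(q-\rho).\tag{13}$$

For $s,t>0$ we have $(s-t)^2/(s+t)\le(s-t)\log(s/t)$. By Cauchy–Schwarz and (3), for any function $g$,
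$$\int|g|\,|q-\rho|\le C\Big(\int g^2e^{-V}\Big)^{1/2}\sqrt J.\tag{14}$$
Taking $g=V$ and $g=W\xi$ gives, for $\tau\le\tau_\beta$,
$$\|\rho'\|\le C\sqrt J,\qquad F(\rho)'\le-\tfrac12J+C[\xi]^2.\tag{15}$$

**Lemma 6.** For every $\beta$ there is $R\ge\beta$ such that $\mathbb P(\sigma_R<\infty)\le C/r$ for all $\beta$-admissible data. Moreover, for any data, $\sup_t\mu_t(V)<\infty$ almost surely on $\mathcal E^c$.

*Proof.* By Jensen's inequality, there is $C_0$ such that $\int\rho\log\rho+\frac12\rho(V)\ge-C_0$ for every probability density $\rho\in\mathcal P$. Hence
$$\Phi_\tau:=F(\rho_\tau)+C_0\ge\tfrac12\rho_\tau(V)\ge\tfrac12 .$$
For $q=\Pi(\mu)$, the same inequality gives $-\log Z(\mu)=\int q\log q+q(U_\mu)\ge\frac12q(V)-C_0$. Restricting the integral $Z(\mu)$ to the unit ball gives $-\log Z(\mu)\le C_1\mu(V)$. Therefore $\Pi(\mu)(V)\le C_2\,\mu(V)$ on all of $\mathcal P$.

Let $R\ge\beta$. In this paragraph, constants $C_\beta$ do not depend on $R$. Suppose $Y_R\le\varepsilon\le1$. For $\tau\le\tau_R$, (11) gives
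$$m_\tau(V)\le\rho_\tau(V)+\beta+1\le C_\beta\Phi_\tau,\qquad\text{and hence}\qquad\|q_\tau-\rho_\tau\|\le C_\beta\Phi_\tau .$$
Insert (11) into (13). Use $|W\xi_0|\le C_\beta V$ for the first part of $\xi$, and (14) at level $R$ for the second:
$$\Phi'\le-J+C_\beta e^{-\tau}\Phi+C_R[\zeta]\sqrt J\le C_\beta e^{-\tau}\Phi+C_R^2\varepsilon^2e^{-2\tau/3}.$$
Take $\varepsilon=\min(1,1/C_R)$. Since $\Phi_0\le C_\beta$, Gronwall's lemma gives $m_\tau(V)\le C'_\beta$ on $[0,\tau_R]$, with $C_\beta'$ independent of $R$. Fix $R>\max(\beta,C'_\beta)$. Then $Y_R\le\varepsilon$ implies $\sigma_R=\infty$, and (12) proves the first claim.

For the second claim, let
$$T_n^\beta=\inf\{t\ge n:\ \mu_t(V)\le\beta,\ V(X_t)\le\beta\}.$$
Suppose $\mu_t(V)\le A$ at some time $t\ge r$. Then $\mu_s(V)\le2A$ on $[t/2,t]$, and the average of $V(X_s)$ over this interval is at most $4A$. So on $\mathcal E^c$ there is an integer $\beta$ for which every $T_n^\beta$ is finite. Restarting at $T_n^\beta$ gives
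$$\mathbb P\big(T_n^\beta<\infty,\ \sup_t\mu_t(V)=\infty\big)\le C/n .$$
Let $n\to\infty$ and take the union over integers $\beta$. ∎

**Proof of Theorem 1(d).** Let $\Theta_t=\mu_t(V)+\psi(X_t)/(r+t)$. Integrating (2) against $\mu_t(dy)$ shows that the drift of $\Theta$ is at most $(C-(1-\lambda_0)\Theta_t)/(r+t)$. So $(r+t)^{1-\lambda_0}(\Theta_t-C')$ is a local supermartingale, where $C'=C/(1-\lambda_0)$. By localisation,
$$\mathbb E\big[(r+T\wedge\sigma_\beta)^{1-\lambda_0}\,\Theta_{T\wedge\sigma_\beta}\big]\le r^{1-\lambda_0}\Theta_0+C'(r+T)^{1-\lambda_0}.$$
The right side does not depend on $\beta$. Hence $\mathbb P(\sigma_\beta\le T)\to0$ as $\beta\to\infty$, and there is no explosion. Fatou's lemma gives $\sup_T\mathbb E\,\mu_T(V)<\infty$. A second application gives $\liminf_t\mu_t(V)<\infty$ almost surely. ∎

## 5. Convergence

The entropy is not a smooth function on $\mathcal M$, so we compare $F$ with the analytic function
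$$G(\nu)=-\log Z(\nu)-\tfrac12\nu(W\nu).$$
Put $N(\nu)=\nu-\Pi(\nu)$. Direct computation gives
$$F(\rho)=G(\rho)+H(\rho|\Pi(\rho)),\qquad DG(\nu)h=-N(\nu)(Wh).$$
In particular $F=G$ on $\mathrm{Fix}$, and $\|DG(\nu)\|\le\kappa\|N(\nu)\|$.

We have $H(\rho|\Pi(\rho))=H(\rho|q)-\rho(W\xi)+\log\big(Z(\rho)/Z(m)\big)$. So (3), (4) and (15) give, for $\tau\le\tau_\beta$,
$$0\le F(\rho)-G(\rho)\le J+C[\xi],\qquad\|N(\rho)\|\le C\big(\sqrt J+[\xi]\big).\tag{16}$$

**Lemma 7.** For each $\pi\in\mathrm{Fix}$ there are $\theta\in(0,\frac12)$ and $\varepsilon_\pi>0$ such that
$$|G(\nu)-G(\pi)|^{1-\theta}\le C\|N(\nu)\|\qquad\text{whenever }\|\nu-\pi\|<\varepsilon_\pi .$$

*Proof.* Let $P$ be the spectral projection of the compact operator $D\Pi(\pi)$ at $1$. It has finite rank, possibly zero, and $DN(\pi)+P$ is invertible. By the analytic inverse function theorem, $\nu\mapsto N(\nu)+P(\nu-\pi)$ has an analytic local inverse $\Psi$ with $\Psi(0)=\pi$.

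Let $g$ be the restriction of $G\circ\Psi$ to the range of $P$. It is an analytic function of finitely many variables. Łojasiewicz's inequality [14] gives $\theta\in(0,\frac12)$ such that $|g(z)-g(0)|^{1-\theta}\le C|\nabla g(z)|$ near $0$.

For $\nu$ near $\pi$, put $z=P(\nu-\pi)$. Then $\nu=\Psi(z+N(\nu))$, so $\|\nu-\Psi(z)\|\le C\|N(\nu)\|$. Therefore $\|N\|$, and hence $\|DG\|$, is at most $C\|N(\nu)\|$ on the segment from $\nu$ to $\Psi(z)$. It follows that
$$|G(\nu)-g(z)|\le C\|N(\nu)\|^2,\qquad|\nabla g(z)|\le C\|N(\nu)\|.$$
Since $g(0)=G(\pi)$ and $2(1-\theta)\ge1$, the lemma follows. ∎

**Lemma 8.** Fix $\beta$ and $\pi\in\mathrm{Fix}$. There is a constant $K>0$ with the following property. Suppose that on an interval $[\tau_0,\tau_1)\subset[0,\tau_\beta)$,
$$[\xi_\tau]\le\delta_\tau:=\delta e^{-(\tau-\tau_0)/3},\qquad\text{where }0<\delta\le1 .$$
Then $E_\tau=F(\rho_\tau)-F(\pi)+K\delta_\tau$ is strictly decreasing there. If also $E_\tau>0$ and $\|\rho_\tau-\pi\|<\varepsilon_\pi$ throughout the interval, then
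$$\int_\tau^{\tau_1}\|\rho'_s\|\,ds\le CE_\tau^\theta,\qquad E_\tau\le C(\tau-\tau_0)^{-1/(1-2\theta)}.\tag{17}$$

*Proof.* Put $\mathcal D=(J+\delta_\tau)^{1/2}$, which is positive and bounded. For $K$ large, (15) gives
$$E'\le-\tfrac12\mathcal D^2,\qquad\|\rho'\|\le C\mathcal D.$$
Under the additional assumptions, (16) and Lemma 7 give $E\le C\mathcal D^2+C\mathcal D^{1/(1-\theta)}$. Hence $E^{1-\theta}\le C\mathcal D$. Thus
$$(E^\theta)'\le-c\|\rho'\|,\qquad E'\le-cE^{2-2\theta}.$$
Integrating gives (17). ∎

**Proof of Theorem 1(a).** By Lemma 6, it suffices to work on $\{\sigma_\beta=\infty\}$ for each large integer $\beta$. There, (11) and (12) give $[\xi_\tau]\le Ae^{-\tau/3}$ with a random $A\in(0,\infty)$.

Since $F$ is bounded below, (15) shows that $F(\rho_\tau)$ converges and that $\int_0^\infty J<\infty$. Choose $s_n\to\infty$ with $J_{s_n}\to0$. By Lemma 3 we may assume that $q_{s_n}\to\pi$ in $\mathcal M$. By (15) and (16), $\rho_{s_n}\to\pi$, $N(\pi)=0$, and $F(\rho_{s_n})\to G(\pi)=F(\pi)$.

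Apply Lemma 8 at large times, with $\delta_\tau=Ae^{-\tau/3}$. The function $E$ decreases strictly to $0$, so it is positive. Choose $n$ so large that
$$\|\rho_{s_n}-\pi\|+CE_{s_n}^\theta<\varepsilon_\pi/2 .$$
By (17), $\rho$ cannot leave the $\varepsilon_\pi$-ball around $\pi$ after time $s_n$, and its path has finite length. So $\rho_\tau\to\pi$, and
$$\|\rho_\tau-\pi\|=O(\tau^{-\alpha}),\qquad\alpha=\frac{\theta}{1-2\theta}.$$

For each $C^1$ function $f=O(V)$, (11) and (12) give $\xi_\tau(f)=O(e^{-\tau/3})$ almost surely. This proves the rate, with $\mu_\infty=\pi$. Apply it to $V$ and to a countable set of smooth functions dense in $C_c(\mathbb R^d)$. Vague convergence and $\mu_t(V)\to\pi(V)$ together give convergence for all continuous $f=O(V)$. ∎

## 6. Unstable equilibria

Fix an equilibrium $\pi$ that is not stable, and put $\beta=\pi(V)+1$. The operator $h\mapsto-W(h\pi)+\pi(W(h\pi))$ is compact and self-adjoint on the mean-zero subspace of $L^2(\pi)$. By instability it has an eigenvalue $1+\lambda$ with $\lambda>0$.

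Let $\varphi$ be a corresponding eigenfunction. The eigenvalue equation shows that $\varphi\in C^2$ and $\varphi=O(V)$. Normalise it so that $|\varphi|\le V$. By symmetry of $W$, every $\nu\in\mathcal M$ of total mass zero satisfies
$$(D\Pi(\pi)\nu)(\varphi)=-\nu\big(W(\varphi\pi)\big)=(1+\lambda)\nu(\varphi).\tag{18}$$

Define a convex set and an event by
$$\mathcal N_\eta=\{\mu\in\mathcal P_\beta:[\mu-\pi]\le\eta\},\qquad\Omega_\eta=\{\mu_t\in\mathcal N_\eta\text{ for all }t\ge0\}.$$

**Lemma 9.** There are $\eta,p,r_0>0$ such that $\mathbb P(\Omega_\eta)\le1-p$ for all $\beta$-admissible data with $r\ge r_0$.

*Proof.* We will take $p\le\frac12$, so we may assume $\mathbb P(\Omega_\eta)\ge\frac12$ and $r\ge1$. All constants below are independent of $\eta$, once $\eta$ is small. Let $\sigma\le\sigma_\beta$ be the exit time of $\mu_t$ from $\mathcal N_\eta$, and set
$$\Lambda=\frac{1+\lambda}r\int_0^\infty e^{-(1+\lambda)\tau}S_{t(\tau)\wedge\sigma}(\varphi)\,d\tau .$$
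On $\Omega_\eta$ this equals $(1+\lambda)\int_0^\infty e^{-\lambda\tau}\zeta_\tau(\varphi)\,d\tau$. We show that, at the scale $r^{-1/2}$, $\Lambda$ is nearly constant on $\Omega_\eta$ although its law is spread out.

*Step 1: comparison of two paths.* Take two sample paths in $\Omega_\eta$, with the same data, and mark the second with tildes. Put $y=\rho-\tilde\rho$, $z=\zeta-\tilde\zeta$ and $\bar Y=Y_\beta+\tilde Y_\beta$. Then $y_0=0$, $m-\tilde m=y+z$ and $[z_\tau]\le\bar Y$. With $\mathcal A=D\Pi(\pi)-I$, estimate (5) gives
$$y'=\mathcal Ay+D\Pi(\pi)z+\mathcal R,\qquad\|\mathcal R\|\le C\sqrt\eta\,(\|y\|+\bar Y).\tag{19}$$

The spectrum of $\mathcal A$ is countable. Choose $\gamma\in(0,\lambda)$ such that no spectral value has real part $\gamma$. Let $P_+$ and $P_-$ be the spectral projections for real parts greater and smaller than $\gamma$. For some $\epsilon>0$ and all $s\ge0$,
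$$\|e^{s\mathcal A}P_-\|\le Ce^{(\gamma-\epsilon)s},\qquad\|e^{-s\mathcal A}P_+\|\le Ce^{-(\gamma+\epsilon)s}.$$
Put $h=D\Pi(\pi)z+\mathcal R$. Since $y$ is bounded and $y_0=0$,
$$y_\tau=\int_0^\tau e^{(\tau-s)\mathcal A}P_-h_s\,ds-\int_\tau^\infty e^{(\tau-s)\mathcal A}P_+h_s\,ds .$$
By (4) and (19), the finite number $y_*=\sup_\tau e^{-\gamma\tau}\|y_\tau\|$ satisfies $y_*\le C\bar Y+C\sqrt\eta\,y_*$. So $y_*\le C\bar Y$ for small $\eta$.

By (18) and (19),
$$y(\varphi)'=\lambda y(\varphi)+(1+\lambda)z(\varphi)+\mathcal R(\varphi).$$
Multiply by $e^{-\lambda\tau}$ and integrate over $[0,\infty)$. Both boundary terms vanish. Since $\gamma<\lambda$, we obtain
$$|\Lambda-\tilde\Lambda|\le\int_0^\infty e^{-\lambda\tau}\|\mathcal R_\tau\|\,d\tau\le C_3\sqrt\eta\,(Y_\beta+\tilde Y_\beta).\tag{20}$$

*Step 2: anti-concentration.* Define $\Gamma$ like $\Lambda$, with $M$ in place of $S$. By (10) and the stochastic Fubini theorem,
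$$\|\Lambda-\Gamma\|_{L^2}\le Cr^{-3/4},\qquad\Gamma=\frac1r\int_0^\sigma(1+t/r)^{-1-\lambda}\,dM_t(\varphi).\tag{21}$$
By (7), (9) and the Burkholder–Davis–Gundy inequality, $\mathbb E\Gamma=0$ and $\mathbb E\Gamma^4\le Cr^{-2}$.

We next bound the variance from below. By Arzelà–Ascoli, $\{W\mu:\mu\in\mathcal P_\beta\}$ is relatively compact in $C^1_{\rm loc}$, and its gradients are bounded by $Cw_b$. Hence
$$\sup_{\mu\in\mathcal N_\eta}|\nabla W(\mu-\pi)|_{2b}\to0\qquad\text{as }\eta\to0 .$$
The function $Q_\pi\varphi$ is not constant, because $L_\pi Q_\pi\varphi=-\varphi$. So by (8) there is a fixed nonzero $\chi\in C_c^\infty$, with $0\le\chi\le1$, such that $|\nabla Q_\mu\varphi|^2\ge\chi$ for all $\mu\in\mathcal N_\eta$ and all small $\eta$.

By (3), $\Pi(\mu)(\chi)\ge c$ on $\mathcal P_\beta$. Applying (10) to $\chi$ gives, for large $r$,
$$\mathbb E\Gamma^2\ge\frac c{r^2}\,\mathbb E\int_0^{r\wedge\sigma}\chi(X_t)\,dt\ge\frac c{r^2}\big(cr\,\mathbb P(\Omega_\eta)-C\sqrt r\big)\ge\frac{c'}r .$$
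Consequently, for every real $a$,
$$\mathbb E(\Gamma-a)^4\le8(\mathbb E\Gamma^4+a^4)\le C\big(\mathbb E(\Gamma-a)^2\big)^2.$$
The Paley–Zygmund inequality gives $c_1>0$ and $p\in(0,\frac12]$ such that
$$\mathbb P\big(|\Gamma-a|\ge c_1r^{-1/2}\big)\ge2p\qquad\text{for all }a\in\mathbb R.\tag{22}$$

*Step 3: conclusion.* Let
$$\Omega'=\Omega_\eta\cap\{Y_\beta\le K_1r^{-1/2}\}\cap\{|\Lambda-\Gamma|\le\tfrac14c_1r^{-1/2}\}.$$
By (12) and (21), we can choose $K_1$ and $r_0$ so that $\mathbb P(\Omega_\eta\setminus\Omega')\le p$ for $r\ge r_0$. Then choose $\eta$ so small that $2C_3K_1\sqrt\eta<c_1/2$. By (20), any two values of $\Gamma$ on $\Omega'$ differ by less than $c_1r^{-1/2}$. So (22) gives $\mathbb P(\Omega')\le1-2p$, and therefore $\mathbb P(\Omega_\eta)\le1-p$. ∎

**Proof of Theorem 1(b).** Use the stopping times $T_n=T_n^\beta$ from the proof of Lemma 6. For an integer $j$, let $\mathcal B_j$ be the event that all $T_n$ are finite and $\mu_t\in\mathcal N_\eta$ for all $t\ge j$.

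Restarting and using Lemma 9 gives $\mathbb P(\mathcal B_j\mid\mathcal F_{T_n})\le1-p$ for $n\ge\max(j,r_0)$. By Lévy's zero–one law, the left side tends to $1_{\mathcal B_j}$. Hence $\mathbb P(\mathcal B_j)=0$.

Take an open ball $O$ around $\pi$ so small that $\nu(V)<\beta$ and $[\nu-\pi]<\eta$ for all $\nu\in O$. Suppose $\mu_\infty\in O$. By (a) and dominated convergence, $\mu_t\in\mathcal N_\eta$ for all large $t$. The time average of $V(X_t)$ tends to $\mu_\infty(V)<\beta$, so all $T_n$ are finite. Thus some $\mathcal B_j$ occurs.

It follows that $\mathbb P(\mathcal E^c,\ \mu_\infty\in O)=0$, so $\pi$ is outside the support. Since $\mathrm{Fix}$ is separable, $\mu_\infty$ lies in the support almost surely on $\mathcal E^c$. ∎

## 7. Local minimisers

**Lemma 10.** Let $q=\Pi(\mu)$ with $\mu\in\mathcal P$, let $f=O(V)$ be continuous, and let $\eta>0$. For any data and all large $T$, with positive probability,
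$$V(X_T)\le q(V)+1\quad\text{and}\quad|(\mu_T-q)(V)|+|(\mu_T-q)(f)|+[\mu_T-q]\le\eta .$$

*Proof.* First replace $X$ by the frozen diffusion $X^\mu$, and compute $\mu_T$ from its path. By the ergodic theorem and dominated convergence, the second condition has probability tending to $1$. The first has probability tending to $q(V\le q(V)+1)>0$. So for large $T$, both hold with positive probability.

This remains true if we also require the path to stay in a sufficiently large ball during $[0,T]$. Up to the exit time from that ball, the drifts of $X$ and $X^\mu$ are bounded. By Girsanov's theorem the two stopped laws are equivalent. ∎

**Proof of Theorem 1(c).** Let $\pi$ be a local minimiser and put $\beta=\pi(V)+4$. Take $\varepsilon<\min(1,\varepsilon_\pi)$ such that $F\ge F(\pi)$ on probability densities within distance $\varepsilon$ of $\pi$. Let $\eta\in(0,1]$ be small.

By Lemma 10 and a restart, it suffices to consider data with
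$$V(x)\le\beta,\qquad\mu_0(V)\le\pi(V)+1,\qquad[\mu_0-\pi]\le\eta,$$
and with $r$ as large as we wish. By (12), the event $\{Y_\beta\le\eta\}$ then has probability at least $\frac12$. Work on this event.

By (4) and (11), $\|\rho_0-\pi\|\le C\eta$ and $[\xi_\tau]\le C\eta e^{-\tau/3}$ for $\tau\le\tau_\beta$. Apply Lemma 8 with $\tau_0=0$ and $\delta=C\eta$. Since $J_0=0$, (16) gives $E_0\le C\eta$.

Let $\tau_1$ be the minimum of $\tau_\beta$ and the first time at which $\|\rho_\tau-\pi\|=\varepsilon$. Local minimality gives $E_\tau>0$ before $\tau_1$. So for small $\eta$, (17) gives
$$\|\rho_\tau-\pi\|\le C\eta+C\eta^\theta\le\varepsilon/2\qquad(\tau<\tau_1).$$
By (11), on the same interval,
$$m_\tau(V)\le\big(\pi(V)+\varepsilon/2\big)+(1+\varepsilon/2)+\eta\le\beta-1 .$$
By continuity, $\tau_1=\infty$. Hence there is no escape, and $\|\mu_\infty-\pi\|\le\varepsilon/2$. Since $\varepsilon$ can be arbitrarily small, $\pi$ lies in the support. ∎

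## 8. Proof of Theorem 2

*Construction.* As $\varepsilon\downarrow0$, the moments of $(2\pi)^{-1/2}e^{-x^2/2-\varepsilon x^4}$ tend to the standard Gaussian moments. Fix smooth functions supported in $[-1,1]$ that are biorthogonal to $1,x,\dots,x^k$. For small $\varepsilon$, adding a small linear combination of them gives a smooth positive probability density $g$ with these properties:

- its moments of order less than $k$ are the Gaussian ones;
- its $k$-th moment is the Gaussian one minus $\varepsilon$.

The cumulant function $\mathcal K(z)=\log\int e^{zx}g(x)\,dx$ then satisfies
$$\mathcal K'(z)=z-az^{k-1}+O(z^k),\qquad a=\varepsilon/(k-1)! .$$

Take
$$W(x,y)=\tfrac12(x-y)^2,\qquad V=-\log g-\tfrac12x^2+\text{const}\ge1 .$$
Outside $[-1,1]$, $V$ equals $\varepsilon x^4$ plus a constant. So (A1) holds, and case 2 of the introduction gives (A2) and (2).

Let $f(x)=x$. If $\mu(f)=z$, then $\Pi(\mu)=g_z:=e^{zx-\mathcal K(z)}g$, which has mean $\mathcal K'(z)$. Thus $\pi=g$ is an equilibrium, and it is the only one of mean zero.

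Since $F(\rho)=H(\rho|g)-\frac12\rho(f)^2+\text{const}$, we have
$$F(g_z)-F(g)=\tfrac12z^2-\mathcal K(z)-\tfrac12\big(z-\mathcal K'(z)\big)^2=\frac akz^k+O(z^{k+1}).$$
For odd $k$ this is negative for small $z<0$, so $g$ is not a local minimiser.

*Dynamics.* Fix $z_0>0$ so small that $|\mathcal K''|\le2$ on $[-3z_0,3z_0]$ and
$$|\mathcal K'(z)-z+az^{k-1}|\le\tfrac a4z^{k-1}\qquad\text{on }[0,2z_0].$$
Let $u$ solve $u'=-2au^{k-1}$ with $u_0=z_0/4$. It decays polynomially. So there is $\eta\in(0,z_0]$ with $\eta e^{-\tau/3}\le\frac a8u_\tau^{k-1}$ for all $\tau\ge0$.

Apply Lemma 10 to the density $g_z$ of mean $3z_0/4$, and restart. We may thus assume that the data are $\beta$-admissible for a fixed $\beta$, that $\mu_0(f)\in[z_0/2,z_0]$, and that $r$ is large. By Lemma 6 and (12), with positive probability $\sigma_R=\infty$ and $|\zeta_\tau(f)|\le\eta e^{-\tau/3}$ for all $\tau$. Work on this event.

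By (11), $v_\tau=m_\tau(f)-\zeta_\tau(f)$ satisfies
$$v'=-v+\mathcal K'\big(v+\zeta_\tau(f)\big),\qquad v_0=\mu_0(f).$$
As long as $u\le v\le2z_0$, our choices give
$$-\tfrac{3a}2v^{k-1}\le v'\le-\tfrac a2v^{k-1}.$$
So $v$ decreases and cannot meet $u$. These bounds therefore hold for all time, and $v\to0$.

Since $v\ge u$, the noise is $o(v^{k-1})$. Hence $v'=-av^{k-1}(1+o(1))$, and
$$m_\tau(f)\sim v_\tau\sim\big((k-2)a\tau\big)^{-1/(k-2)}.$$
Finally, $\tau\sim\log t$. By Theorem 1(a) the limit is an equilibrium of mean zero, so it is $g$. ∎

## 9. Compact manifolds

On a compact connected manifold, let $dx$ be the volume measure, and replace $\sqrt2B$ by the diffusion generated by the Laplace–Beltrami operator. Add constants so that $V\ge1$ and $W\ge0$. Then $\mu_t(V)\le\max V$, so $\mathcal E=\emptyset$.

Take $w_a\equiv1$, which makes (6) and (9) trivial. In Lemma 4, normalise $Q_\mu f$ at any fixed point. The minorisation holds on the whole manifold, by the same Girsanov formula and the positivity of the heat kernel. The elliptic estimate is applied in finitely many charts.

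In Section 3, define $M(f)$ on $[n,n+1]$ through the martingale part of $u_n(X)$. Its bracket is still $2\int|\nabla u_{\lfloor s\rfloor}|^2(X_s)\,ds$. The rest of the proof of (a)–(c) is unchanged.

The unweighted occupation measure $t^{-1}\int_0^t\delta_{X_s}ds$ used in [5] is covered by restarting at time $1$. This completes the proof of Theorem 1. ∎
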